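\documentclass[11pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\fh{\mathfrak{h}}
\def\fo{\mathfrak{o}}
\def\Waff{W_{\mathrm{aff}}}

\title{Lines and folded paths in affine flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parkinson, Ram and Schwer showed that labeled folded alcove walks index the points in the
intersections of Iwahori orbits with unipotent orbits in the affine flag variety. We give a
short proof which starts from the Iwahori factorization and the relations among root subgroups.
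The labeled steps out of an alcove are the points of a projective line with one point deleted.
The formula for this line also yields every fact about double cosets that is needed, so the
proof uses no rewriting algorithm, no building and no retraction.
\end{abstract}

\section{Introduction}

A \textit{projective line} is an affine line together with one more point. If a point is
deleted from it, then either the affine line is left, or a punctured affine line and the extra
point are left. These three pieces are the three kinds of step in a labeled folded alcove walk.

Let $G=G_0(\CC((t)))$ be the loop group of a complex semisimple group, $I$ its Iwahori
subgroup, $U^-$ the subgroup generated by the negative root subgroups, and $\Waff$ the affine
Weyl group. Let $v,w\in\Waff$ and let $\vec w$ be a reduced word for $w$. The main theorem of
Parkinson, Ram and Schwer \cite[Thm.\,7.1]{PRS} is a bijection
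\begin{equation}\label{eq:intro}
\left\{\begin{matrix}\textrm{labeled folded paths of type $\vec w$}\\
\textrm{from $1$ to $v$}\end{matrix}\right\}
\longleftrightarrow (U^-vI\cap IwI)/I .
\end{equation}

The known proofs are of two kinds. The original one is an algorithm, which goes back to
Billig and Dyer \cite{BD} (see also \cite{C}) and is extended in \cite{MNST}. It first
establishes Steinberg's coordinates on $IwI$ \cite[Thm.\,4.1]{PRS}. It then rewrites a point one
factor at a time, carrying along an element of $I$ that alters the later coordinates, and it
quotes the decomposition of $G$ into the sets $U^-vI$. The second kind retracts galleries in the
affine building; see \cite{GL}, \cite[App.\,A]{PR} and \cite{MST}. This is the shortest argument
known to us, but it begins only after several theorems are in place: $G/I$ is the set of
chambers of a building, a minimal gallery is determined by its type and its ends, the retraction
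from a sector exists, and its fibres are the $U^-$-orbits.

Here we prove \eqref{eq:intro} without any of these results. The whole argument rests on one
formula, \eqref{eq:line}, for a line in $G/I$, and each line can be read from either of its two
alcoves. Read from the alcove chosen by $U^-$, the formula lists the labeled steps. Read from
the alcove chosen by $I$, it builds $Iws_jI$ out of $IwI$, and it allows a letter $s_j$ to be
cancelled from an equality of double cosets. The cancellation shows in a few lines that the
double cosets are distinct. That they cover $G$ is never needed. Section 2 lists all that is
quoted, and Sections 3 and 4 contain the proof. The bijection obtained is the one in \cite{PRS}.

What is offered as new is this economy, and most of the individual ideas are old.
Lemma \ref{lem:line} is the rank one computation of Iwahori and Matsumoto \cite[\S2]{IM}.
Growing a cell one letter at a time is Deodhar's method \cite{De}. The map \eqref{eq:Phi} is the
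output of the algorithm in \cite{PRS}, and similar products of root subgroups parametrize cells
in \cite{GL}, \cite{BaG}, \cite{MR} and \cite{Li}. Step 2 of Section 4 is the gate property of a
panel. The cancellation in Lemma \ref{lem:distinct} is a variant of Tits' argument
\cite[IV\,\S2]{Bo} that avoids the length function, in the spirit of Knop's Weyl group action on
orbits \cite{Kn}. Conjugating an element of $U^-$ into $I$ by a long translation is a
well known device.

\section{Affine roots and the Iwahori subgroup $I$}

This section fixes notation and records the textbook facts that we use,
\eqref{eq:coxeter}--\eqref{eq:factor}. The sources are \cite[Ch.\,3 and 6]{Kac} for \S2.1, and
\cite[Ch.\,3]{St} and \cite[II.1]{Ja} for \S2.2.

\subsection{Affine roots}

Let $R$ be a finite reduced root system with positive roots $R^+$, Weyl group $W_0$ and coroot
lattice $Q^\vee$. Let $\fh_\ZZ$ be a lattice between $Q^\vee$ and the coweight lattice. The
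groups
$$\Waff=Q^\vee\rtimes W_0\quad\subseteq\quad\widetilde W=\fh_\ZZ\rtimes W_0$$
act on the set $R+\ZZ\delta$ of \textit{affine roots}. Here $W_0$ fixes $\delta$, and the
translation $t_{\lambda^\vee}$ sends $\alpha+m\delta$ to
$\alpha+(m-\langle\lambda^\vee,\alpha\rangle)\delta$. Write $\alpha+m\delta>0$ if $m>0$, or if
$m=0$ and $\alpha\in R^+$. The \textit{simple affine roots} $\alpha_j$ are the simple roots of
$R$ together with $-\varphi+\delta$, for the highest root $\varphi$ of each irreducible
component. Their reflections $s_j$ generate $\Waff$, and for $w\in\Waff$
\begin{equation}\label{eq:coxeter}
s_j\beta>0\ \ \hbox{if $\beta>0$ and $\beta\ne\alpha_j$},
\qquad\hbox{and}\qquad
w\alpha_j>0\ \ \hbox{if $\ell(ws_j)>\ell(w)$}.
\end{equation}

\subsection{Root subgroups}

Let $\fo$ be a discrete valuation ring with uniformizer $t$, fraction field $\FF$ and residue
field $k$. Fix a set $C\subseteq\fo$ of representatives of $k$ with $0\in C$. The case treated
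in \cite{PRS} is
$$\FF=\CC((t)),\qquad\fo=\CC[[t]],\qquad C=\CC,$$
and the general case takes no extra work.

Let $G_0$ be the Chevalley group scheme of $R$ and $\fh_\ZZ$, with torus $T$, Borel subgroup
$B$ and root homomorphisms $x_\alpha$, and let $G=G_0(\FF)$. The subgroup $U^-$ is generated by
the $x_{-\alpha}(f)$ with $\alpha\in R^+$ and $f\in\FF$. The \textit{Iwahori subgroup} $I$ is the
preimage of $B(k)$ in $G_0(\fo)$. If $N$ is the normalizer of $T$ in $G$ then
$N/T(\fo)=\widetilde W$, with $t_{\lambda^\vee}$ represented by $\lambda^\vee(t^{-1})$. In
expressions such as $vI$, an element $v\in\widetilde W$ stands for any representative in $N$.

For an affine root $\beta=\alpha+m\delta$ put
$$x_\beta(f)=x_\alpha(t^mf)\qquad\hbox{and}\qquad\cX_\beta=\{x_\beta(f)\mid f\in\fo\}.$$
Thus the $x_\beta(c)$, $c\in C$, represent the cosets of $\cX_{\beta+\delta}$ in $\cX_\beta$.
For $v\in\widetilde W$ and $f\in\fo^\times$, the Chevalley relations give
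\begin{equation}\label{eq:chev}
v\cX_\beta v^{-1}=\cX_{v\beta},
\qquad\hbox{and}\qquad
x_\beta(f)x_{-\beta}(-f^{-1})x_\beta(f)\ \ \hbox{represents the reflection $s_\beta$},
\end{equation}
and the definition of $I$ gives
\begin{equation}\label{eq:inI}
x_\beta(f)\in I\ \ \hbox{if and only if}\ \ \beta>0,
\qquad\hbox{and}\qquad N\cap I=T(\fo).
\end{equation}
Finally, for any orderings of the products over $\alpha\in R^+$, there is the
\textit{Iwahori factorization}
\begin{equation}\label{eq:factor}
I=\Big(\prod\cX_{-\alpha+\delta}\Big)\,T(\fo)\,\Big(\prod\cX_{\alpha}\Big)
=\Big(\prod\cX_{\alpha}\Big)\,T(\fo)\,\Big(\prod\cX_{-\alpha+\delta}\Big).
\end{equation}
This is $LU$ decomposition over a local ring. An element of $I$ reduces into the big cell of
$G_0$, which is open, so it is an $\fo$-point of the big cell, and its coordinates at the
negative roots vanish modulo $t$. The second form follows by taking inverses.

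\section{Lines in the affine flag variety $G/I$}

In this section we compute a line in $G/I$ and deduce that the double cosets are distinct.

\begin{lemma}\label{lem:line}
The set $P_j=I\cup Is_jI$ is a subgroup of $G$, and for $v\in\widetilde W$
\begin{equation}\label{eq:line}
vP_j=vI\ \sqcup\ \bigsqcup_{c\in C}x_{v\alpha_j}(c)\,vs_jI.
\end{equation}
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_j$ and $s=s_j$. Arrange \eqref{eq:factor} so that $\cX_\alpha$ is the
first factor. By \eqref{eq:coxeter} all the other factors lie in $sIs^{-1}$, so
$$IsI=\cX_\alpha sI\qquad\hbox{and}\qquad sIsI=\cX_{-\alpha}I.$$
The element $x_{-\alpha}(f)$ lies in $I$ if $f\in t\fo$, since $-\alpha+\delta>0$. It lies in
$IsI$ if $f\in\fo^\times$, by \eqref{eq:chev}. Hence $sIsI\subseteq P_j$, and $P_j$ is a
subgroup.

Multiplying by $v$ gives $vP_j=vI\cup\cX_{v\alpha}vsI$, and this union is disjoint because
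$s\notin I$. By \eqref{eq:inI}, $\cX_{-\alpha}\cap I=\cX_{-\alpha+\delta}$. Conjugating by
$vs$ shows that the stabilizer of the point $vsI$ in $\cX_{v\alpha}$ is $\cX_{v\alpha+\delta}$,
and \eqref{eq:line} follows.
\end{proof}

For a point $z=gI$ of $G/I$, define the \textit{$j$-line} through $z$ and the
\textit{deleted line} by
$$L_j(z)=gP_j/I\qquad\hbox{and}\qquad L_j^\circ(z)=L_j(z)\setminus\{z\}.$$
Since $P_j$ is a group, the $j$-lines partition $G/I$ and are permuted by $G$. Since
$vP_j=vs_jP_j$, formula \eqref{eq:line} may be applied to the same line at $v$ or at $vs_j$.
The root which appears is $v\alpha_j$ in one case and $-v\alpha_j$ in the other.

\begin{lemma}\label{lem:distinct}
Let $v\in\Waff$ and $v'\in\widetilde W$. If $IvI=Iv'I$, or if $U^-vI=U^-v'I$, then $v=v'$.
\end{lemma}

\begin{proof}
For $y\in\widetilde W$, apply \eqref{eq:line} at whichever of $y$ and $ys_j$ sends $\alpha_j$
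to a positive root. This gives $IyP_j=IyI\cup Iys_jI$. So $IyI=Iy'I$ implies that
$$\{IyI,\ Iys_jI\}=\{Iy'I,\ Iy's_jI\},\qquad\hbox{and hence}\qquad Iys_jI=Iy's_jI,$$
because $\{X,Y\}=\{X,Y'\}$ forces $Y=Y'$, whether or not $X=Y$. If $IvI=Iv'I$, do this for each
letter in a word for $v^{-1}$. The result is $I=Iv'v^{-1}I$, so $v=v'$ by \eqref{eq:inI}.

Now suppose that $v'I=uvI$ with $u\in U^-$. The element $u$ is a finite product of elements
$x_{-\alpha}(f)$ with $\alpha\in R^+$. Hence $t_{\lambda^\vee}ut_{\lambda^\vee}^{-1}\in I$ for
$\lambda^\vee\in Q^\vee$ with all $\langle\lambda^\vee,\alpha\rangle$ large. Then
$It_{\lambda^\vee}v'I=It_{\lambda^\vee}vI$, and $v=v'$ by the first case.
\end{proof}

\section{Folded paths and the points of $U^-vI\cap IwI$}

This section proves \eqref{eq:intro} by showing that paths and points grow by the same rule:
each new letter replaces a point $z$ by the deleted line $L_j^\circ(z)$.

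Let $\tilde R^U=-R^++\ZZ\delta$, so that $\cX_\gamma\subseteq U^-$ for $\gamma\in\tilde R^U$.
Identify $\Waff$ with the set of alcoves. In the periodic orientation of \cite[\S7]{PRS}, the
alcove $v$ is on the negative side of its wall with $vs_j$ exactly when
$v\alpha_j\in\tilde R^U$. A \textit{labeled step of type $j$ from $v$} is one of the following.
\begin{equation}\label{eq:steps}
\begin{array}{lccl}
&\hbox{allowed when}&\hbox{ends at}&\hbox{label}\\[2pt]
\hbox{positive crossing}\quad&v\alpha_j\in\tilde R^U&vs_j&c\in C\\
\hbox{fold}&v\alpha_j\notin\tilde R^U&v&c\in C\setminus\{0\}\\
\hbox{negative crossing}&v\alpha_j\notin\tilde R^U&vs_j&c=0
\end{array}
\end{equation}
The \textit{root} of the step is the element $\gamma$ of $\{v\alpha_j,-v\alpha_j\}$ that lies
in $\tilde R^U$. A \textit{labeled folded path of type} $\vec w=s_{i_1}\cdots s_{i_\ell}$ is a
sequence of consecutive labeled steps of types $i_1,\ldots,i_\ell$ starting from $1$. Let
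$\cP(\vec w)$ be the set of these paths and $\cP(\vec w)_v$ the subset of those ending at $v$.
For $p\in\cP(\vec w)_v$ with roots $\gamma_1,\ldots,\gamma_\ell$ and labels
$c_1,\ldots,c_\ell$, set
\begin{equation}\label{eq:Phi}
\Phi(p)=x_{\gamma_1}(c_1)\cdots x_{\gamma_\ell}(c_\ell)\,vI\ \in\ U^-vI/I.
\end{equation}

\smallskip\noindent
Step 1: \emph{$\Phi$ maps the extensions of a path $p$ by one labeled step of type $j$
bijectively onto $L_j^\circ(\Phi(p))$.}

Let $p$ end at $v$, and let $\gamma$ be the common root of these steps. Write
$\{v,vs_j\}=\{v^-,v^+\}$ with $v^-\alpha_j=\gamma$. Formula \eqref{eq:line} at $v^-$ lists the
points of $L_j(vI)$, without repetition, as
$$v^-I\qquad\hbox{and}\qquad x_\gamma(c)v^+I,\quad c\in C.$$
Delete $vI$. If $v=v^-$, the points left are $x_\gamma(c)vs_jI$ for $c\in C$. If $v=v^+$, they
are $x_\gamma(c)vI$ for $c\ne0$, and $x_\gamma(0)vs_jI$. These are the three rows of
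\eqref{eq:steps}. Now multiply on the left by
$x_{\gamma_1}(c_1)\cdots x_{\gamma_\ell}(c_\ell)$.

\smallskip\noindent
Step 2: \emph{If $w\in\Waff$ and $\ell(ws_j)>\ell(w)$ then $Iws_jI/I$ is the disjoint union of
the sets $L_j^\circ(z)$, $z\in IwI/I$.}

Since $w\alpha_j>0$, formula \eqref{eq:line} shows that $L_j^\circ(wI)$ is a nonempty subset of
$Iws_jI/I$. Its translates under $I$ are the sets $L_j^\circ(z)$, so their union is $Iws_jI/I$.
If $z\ne z'$ and $L_j^\circ(z)$ meets $L_j^\circ(z')$, then $L_j(z)=L_j(z')$. Thus
$z'\in L_j^\circ(z)$ lies in both $IwI/I$ and $Iws_jI/I$, contrary to Lemma \ref{lem:distinct}.

\smallskip\noindent
Step 3: \emph{Induction.}

The empty path is sent to the single point of $I/I$. By Steps 1 and 2 and induction on $\ell$,
the map $\Phi\colon\cP(\vec w)\to IwI/I$ is a bijection for every reduced word $\vec w$. By
\eqref{eq:Phi} and Lemma \ref{lem:distinct}, the point $\Phi(p)$ lies in $U^-vI/I$ if and only
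if $p$ ends at $v$.

\smallskip
This completes the proof of the theorem of Parkinson, Ram and Schwer in the following form.

\begin{thm}\label{thm:main}
Let $\vec w$ be a reduced word for $w\in\Waff$, and let $v\in\widetilde W$. Then
\eqref{eq:Phi} defines a bijection
$$\Phi\colon\ \cP(\vec w)_v\ \longrightarrow\ (U^-vI\cap IwI)/I.$$
\end{thm}

\begin{remark}
The folding algorithm of \cite[\S7]{PRS} takes a point of $IwI/I$ and returns a labeled folded
path $p$ together with an expression of the point in the form \eqref{eq:Phi}. It therefore
computes $\Phi^{-1}$, and the two bijections agree.
\end{remark}

\begin{remark}
Any element of $\widetilde W$ can be written as $w\tau$, where $w\in\Waff$ and $\tau$ permutes
the positive affine roots. By \eqref{eq:factor}, $\tau$ normalizes $I$. Right multiplication by
$\tau$ thus identifies $(U^-vI\cap IwI)/I$ with $(U^-v\tau I\cap Iw\tau I)/I$, and Theorem
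\ref{thm:main} covers every pair of elements of $\widetilde W$.
\end{remark}

\section{An example}

Let $G=SL_3(\CC((t)))$, $\varphi=\alpha_1+\alpha_2$ and $\alpha_0=-\varphi+\delta$. We take the
pair
$$w=s_2s_1s_0s_2s_0s_1s_0s_2s_0\qquad\hbox{and}\qquad v=s_2s_1s_0s_2s_1s_2s_0,$$
which is worked out in \cite[\S8]{PRS} by nine successive matrix computations.

The crossings of a path in $\cP(\vec w)_v$ spell a proper subword of $\vec w$ with product $v$.
By parity it has at most $7=\ell(v)$ letters, so it is reduced. The reduced words for $v$ are
$2102120$, $2101210$ and $2010210$. Only the first is a subword of $210201020$, and it occurs in
only one way. So the folds are at steps $5$ and $7$. Writing $v_r$ for the alcove reached after
$r$ steps, we find
$$\begin{array}{c|ccccccccc}
r&1&2&3&4&5&6&7&8&9\\ \hline
v_{r-1}\alpha_{i_r}&\alpha_2&\varphi&\alpha_2+\delta&\varphi+\delta&\alpha_1&\alpha_2+2\delta
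&\varphi+2\delta&-\alpha_1+\delta&\alpha_2+3\delta\\
\hbox{label}&0&0&0&0&a&0&b&c&0
\end{array}$$
Both folds are allowed, step $8$ is a positive crossing, and the other steps are negative
crossings. By Theorem \ref{thm:main} the points of $(U^-vI\cap IwI)/I$, each listed once, are
$$x_{-\alpha_1}(a)\,x_{-\varphi-2\delta}(b)\,x_{-\alpha_1+\delta}(c)\,vI
=\begin{pmatrix}1&0&0\\a+ct&1&0\\bt^{-2}&0&1\end{pmatrix}vI,
\qquad a,b\in\CC^\times,\ c\in\CC,$$
in agreement with \cite[\S8]{PRS}.

\end{document}
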